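# Optimal and adaptive estimation in time-varying autoregressions with one-sided innovations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gruber and Jirak proved a concentration inequality for a linear programming estimator in the time-varying AR(1) model with positive innovations, and left adaptation open. We extend their inequality to every order, to coefficients of either sign, and to every law of positive innovations with left endpoint zero and some finite positive moment. We then construct an estimator that knows neither the smoothness nor the innovation law. Its rate is determined by one explicit functional of that law. We prove matching lower bounds in the irregular, regular, heavy-tailed and critical cases, including the order of the price of adaptation.

## 1. Known results and what is new

Gruber and Jirak [8] study
$$X_k=f(k/N)X_{k-1}+\varepsilon_k,$$
where $0\le f\le\rho_0<1$ is $\beta$-Hölder. They assume that the innovation distribution function $F$ is Hölder continuous, that $F(y)=cy^\alpha+O(y^{\alpha+\delta})$ at zero, and that $\mathbb E\varepsilon^{\max(1,2\alpha+\delta)}<\infty$. Their main result, Theorem 2.1, concerns a local linear programming estimator with bandwidth $h$ and local sample size $n$. It states that, for some $\nu>0$,
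$$\mathbb P\big(|\hat f_h(x)-f(x)|\ge c_1h^\beta+c_2n^{-1/\alpha}v\big)\le c_3e^{-v^\alpha},\qquad 0\le v\le n^\nu. \tag{1}$$
If $\alpha$ and $\beta$ are known, this gives the rate $N^{-\beta/(\alpha\beta+1)}$. They prove a matching lower bound for Gamma innovations with $\alpha<2$. They state, omitting the details, that the minimax rate is $N^{-\beta/(2\beta+1)}$ for $\alpha\ge2$. They leave unknown $\alpha,\beta$ as an open problem. I know of no later improvement for this model.

The closest results in other models are the following.

- For stationary autoregressions with positive innovations, Davis and McCormick [5] and Feigin and Resnick [6] obtain limit laws under regular variation assumptions. The latter treat order $p$ and either tail.
- For regression with independent one-sided errors, Jirak, Meister and Reiß [9] adapt to $(\alpha,\beta)$. They estimate the endpoint behaviour, which requires a second-order condition on $F$.
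- Time-varying autoregressions are treated at the regular rate in [11], and with heavy tails by self-weighted local regression in [1].
- Adaptation to an unknown symmetric noise law with independent data is studied for location in [14] and for linear regression in [3].

This paper proves three results.

1. **A stronger form of (1)** (Theorem 1). It holds for every order, for signed coefficients and at every deviation level. It needs no continuity or expansion of $F$, and only an arbitrarily small moment. In the setting of [8] it applies to their estimator.
2. **Adaptation to the smoothness and to the whole law $F$** (Theorem 2). No tail index is estimated. This solves the open problem of [8].
3. **Matching lower bounds** (Theorem 4). Adaptation replaces $N$ by $N/\log\log N$ for pointwise error in probability, and by $N/\log N$ for expected error.

The rates also differ from those in [8]. A right tail of index $\kappa<\min(\alpha,2)$ gives the faster minimax rate $N^{-\beta/(\kappa\beta+1)}$. Under the assumptions of [8] with $\alpha=2$, the minimax rate is $(N\log N)^{-\beta/(2\beta+1)}$, which corrects the statement quoted above. The analogous logarithm for location families is classical [15].

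## 2. Setting and results

On $\mathbb R^p$, let $|\cdot|$ be the $\ell^1$ norm and $\|\cdot\|$ the $\ell^\infty$ norm. Write $\|g\|_W=\sup_W\|g\|$, $\mathbf 1=(1,\dots,1)^\top$ and $\mathbf e=(1,0,\dots,0)^\top$.

We observe $X_{1-p},\dots,X_N$ from the causal solution of
$$X_k=\theta_k^\top Z_k+\varepsilon_k,\qquad Z_k=(X_{k-1},\dots,X_{k-p})^\top,\qquad \theta_k=\theta(k/N).$$
As in [8], $\theta:[0,1]\to\mathbb R^p$ is extended by $\theta(y)=\theta(0)$ for $y<0$. Let $A_k$ be the companion matrix, so that $Z_{k+1}=A_kZ_k+\varepsilon_k\mathbf e$. Throughout we assume:

**(F)** The $\varepsilon_k$ are i.i.d. with distribution function $F$. We have $F(0)=0<F(y)$ for all $y>0$, and $\mathbb E\varepsilon^\delta<\infty$ for some $\delta\in(0,1]$.

**(S)** There are $B>0$, $K\ge1$ and $\rho\in(0,1)$ such that, for all $k$, all $j\ge0$ and all $z$,
$$\|\theta\|_{[0,1]}\le B,\qquad K^{-1}\le1-\mathbf 1^\top\theta_k\le K,\qquad |A_k\cdots A_{k-j+1}z|\le K\rho^j|z|.$$

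Condition (S) is uniform stability. It holds whenever $\sup|\theta|\le\rho_0<1$, because a product of $p$ consecutive companion matrices then contracts $\|\cdot\|$ by the factor $\rho_0$. The model of [8] therefore satisfies (F) and (S).

Fix an integer $d\ge0$, and let $\mathcal P$ be the space of $\mathbb R^p$-valued polynomials of degree at most $d$. A *window* is a nondegenerate closed interval $W\subset[0,1]$. For a window put
$$I=\{1\le k\le N:k/N\in W\},\qquad n=\#I,\qquad b(W)=\min_{Q\in\mathcal P}\|\theta-Q\|_W,$$
and let $Q^*$ attain the minimum. Given $x$, write $W_h=[x-h,x+h]\cap[0,1]$.

Constants $c,C>0$ depend only on $p,d,B,K,\rho,F$, and on $\lambda$ and the smoothness parameters where these occur.

The rates are expressed through two functionals of $F$:
$$G(u)=\mathbb P(\varepsilon_1\le u\varepsilon_0),\qquad H(u)=\mathbb E\min\Big(1,\frac{u\varepsilon_0}{\varepsilon_1}\Big)^2 .$$
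The function $H$ is continuous, nondecreasing and positive on $(0,\infty)$. It satisfies $H(0+)=0$, $G\le H\le1$, and
$$H(vu)\ge v^2H(u)\qquad(0<v\le1). \tag{2}$$

### The linear program

Consider the following program in $Q\in\mathcal P$ and $s\ge0$:
$$\text{maximize }\ \frac1n\sum_{k\in I}\mathbf 1^\top Q(k/N)-\lambda s\quad\text{subject to}\quad Q(k/N)^\top Z_k\le X_k+s|Z_k|\quad(k\in I). \tag{3}$$
It combines the objectives of [6] and [9], with a slack variable to allow signed data.

If $\theta\ge0$, then $Z_k\ge0$, so a feasible $(Q,s)$ can be replaced by $(Q-s\mathbf 1,0)$. For $\lambda>p$, every solution then has $s=0$, and the solutions do not depend on $\lambda$. If also $p=1$, (3) is exactly the estimator of [8].

**Theorem 1.** There is $\lambda_0=\lambda_0(p,d,B,K,\rho)>p$ such that the following holds for $\lambda\ge\lambda_0$. For every $N$, every window $W$ and every $u>0$, with probability at least
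$$1-Ce^{-cnG(u)},$$
program (3) has a solution, and every solution satisfies
$$\|\hat Q-\theta\|_W\le C\,(b(W)+u).$$

If merely $F(y)\ge cy^\alpha$ on $(0,1]$, then $G(u)\ge c'u^\alpha$ on $(0,1]$. Theorem 1 then gives (1) for all $v\le c''n^{1/\alpha}$, that is, up to errors of constant order.

### Adaptation

**Theorem 2.** Let $\Lambda=1+8(1+B)^{p^2}$. For $t\ge1$ and $x\in[0,1]$, Section 5 defines an estimator $\hat\theta_t(x)$ with $\|\hat\theta_t(x)\|\le B+1$, using only the data and $p,d,B,t$. There is a constant $C_*$ such that, for all $h\in(0,1]$ and $u\in[N^{-d-1},1]$ with $NhH(u)\ge C_*t$,
$$\mathbb P\Big(\|\hat\theta_t(x)-\theta(x)\|>12\Lambda\,(b(W_h)+u)\Big)\le C(\log N)^3e^{-t}. \tag{4}$$
If $F,h,u$ are given and $b(W_h)\le u$, a variant satisfies (4) with right-hand side $Ce^{-t}$.

Let $\mathcal H(\beta,L)$ be the class of functions whose derivative of order $l=\lceil\beta\rceil-1$ is $(\beta-l)$-Hölder with constant $L$. For large $N$ and $1\le t\le\sqrt N$, define $r_N(\beta,t)$ as the unique $r\in(0,1)$ with
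$$N r^{1/\beta}H(r)=t. \tag{5}$$

**Corollary 3.** Let $0<\beta\le d+1$. The following hold for large $N$, uniformly over $x$ and over $\theta$ satisfying (S) with coordinates in $\mathcal H(\beta,L)$.

- (a) If $F,\beta,L$ are known, then for each $1\le t\le\sqrt N$ some estimator has error at most $Cr_N(\beta,t)$ at $x$ with probability at least $1-Ce^{-t}$.
- (b) For $t=4\log\log N$, we have $\|\hat\theta_t(x)-\theta(x)\|\le Cr_N(\beta,\log\log N)$ with probability at least $1-C/\log N$.
- (c) For $t=(d+3)\log N$, we have $\mathbb E\max_{1\le k\le N}\|\hat\theta_t(k/N)-\theta_k\|\le Cr_N(\beta,\log N)$.

The estimators in (b) and (c) do not use $F,\beta,L,K$ or $\rho$.

### Lower bounds

For the lower bounds only, we also assume:

**(R)** $F$ has a positive $C^1$ density on $(0,\infty)$, and $|F''(y)|\le(R_1/y+R_2)F'(y)$, where $R_2=0$ or $\mathbb E\varepsilon^2<\infty$. Moreover, for some $\tau>0$, $H(vu)\le R_1v^\tau H(u)$ for all $u,v\in(0,1]$.

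Fix $L>0$ and $\rho_0\in(0,1)$. Let $\Theta_\beta=\{f\in\mathcal H(\beta,L):0\le f\le\rho_0\}$, and let $\mathbb P_f$ be the law of the data when $\theta=f\mathbf e$. This is the model of [8], viewed as a submodel of the order-$p$ model.

**Theorem 4.** Assume (R), and fix $x\in(0,1]$ and $0<\beta_0<\beta_1$. There is $c>0$ such that, for large $N$, every estimator $\hat f$ satisfies the following, even if it uses $F$. In (a) and (c), $\beta\in[\beta_0,\beta_1]$ is arbitrary.

- (a) For $1\le t\le\sqrt N$,
$$\sup_{f\in\Theta_\beta}\mathbb P_f\big(|\hat f(x)-f(x)|\ge c\,r_N(\beta,t)\big)\ge e^{-t}/4.$$
- (b) For adaptation in probability,
$$\sup_{\beta\in[\beta_0,\beta_1]}\ \sup_{f\in\Theta_\beta}\mathbb P_f\big(|\hat f(x)-f(x)|\ge c\,r_N(\beta,\log\log N)\big)\ge1/2.$$
- (c) For the maximal error,
$$\sup_{f\in\Theta_\beta}\mathbb P_f\Big(\max_{1\le k\le N}|\hat f(k/N)-f(k/N)|\ge c\,r_N(\beta,\log N)\Big)\ge1/2.$$
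- (d) For adaptation in expected pointwise error,
$$\max_{\beta\in\{\beta_0,\beta_1\}}\ \sup_{f\in\Theta_\beta}\frac{\mathbb E_f|\hat f(x)-f(x)|}{r_N(\beta,\log N)}\ge c.$$

Thus Corollary 3 is optimal for each individual law satisfying (R).

**Proposition 5 (explicit rates).** Suppose $F(y)\asymp y^\alpha$ on $(0,1]$. Suppose also that either $1-F(y)\asymp y^{-\kappa}$ on $[1,\infty)$, or $\mathbb E\varepsilon^\alpha<\infty$, in which case put $\kappa=\infty$. Let $\gamma=\min(\alpha,\kappa,2)$, and let $\iota+1$ be the number of entries of $(\alpha,\kappa,2)$ equal to $\gamma$. Then
$$H(u)\asymp u^\gamma\log^\iota(e/u)\quad(0<u\le1),\qquad r_N(\beta,t)\asymp\Big(\frac{t}{N\log^\iota N}\Big)^{\beta/(\gamma\beta+1)}.$$
If $\gamma<2$, then $G\asymp H$ on $(0,1]$, so the linear program with a suitable bandwidth attains this rate. Condition (R) holds for all Gamma laws and for the densities proportional to $y^{\alpha-1}(1+y)^{-\alpha-\kappa}$. The rates are therefore sharp for every pair $(\alpha,\kappa)$.

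The constants are not optimized, and I make no claim that the adaptive estimator can be computed efficiently.

## 3. Preliminaries

Let $\mathcal F_k=\sigma(\varepsilon_i:i\le k)$. Fix $\xi_0>0$ with $\mathbb P(\varepsilon\ge\xi_0)\ge1/2$. For every nondecreasing $g\ge0$,
$$\mathbb E\,g(\varepsilon)1\{\varepsilon\ge\xi_0\}\ge\tfrac12\mathbb E g(\varepsilon). \tag{6}$$

**Polynomials.** Put $d_1=2(d+1)^2$. Markov's inequality for polynomials gives $\|\Delta'\|_W\le d_1\|\Delta\|_W/\operatorname{length}(W)$ for $\Delta\in\mathcal P$.

For $0<\omega<1$, divide $W$ into $\lceil d_1/\omega\rceil$ equal closed intervals, called *$\omega$-blocks*. Then
$$\|\Delta(y)-\Delta(y')\|\le\omega\|\Delta\|_W\quad\text{for }y,y'\text{ in the same }\omega\text{-block}. \tag{7}$$
A closed subinterval of relative length $v$ contains at least $v(n-1)-1$ design points $k/N$. This is at least $vn/2$ when $n\ge4/v$. Apply (7) with $\omega=1/2$ to a block containing a maximizer of $\|\Delta\|$. For $n\ge8d_1$ this gives
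$$\frac1n\sum_{k\in I}\|\Delta(k/N)\|\ge\frac{\|\Delta\|_W}{8d_1}. \tag{8}$$

**Impulse responses.** Let $\psi_{k,1}=\mathbf e$ and $\psi_{k,j}=A_{k-1}\cdots A_{k-j+1}\mathbf e$ for $j\ge2$. Then $|\psi_{k,j}|\le K\rho^{j-1}$, and
$$Z_k=\sum_{j\ge1}\varepsilon_{k-j}\psi_{k,j},\qquad \mathbf 1=\sum_{j\ge1}(1-\mathbf 1^\top\theta_{k-j})\psi_{k,j}. \tag{9}$$
The first series converges almost surely by (F). The second identity follows by iterating $\mathbf 1=A_k\mathbf 1+(1-\mathbf 1^\top\theta_k)\mathbf e$.

For $j\le p$, the $j$th coordinate of $\psi_{k,j}$ is 1 and the later coordinates vanish. Also $1\le|\psi_{k,j}|\le\Gamma:=(1+B)^p$. Hence, for $w\in\mathbb R^p$,
$$|w_j|\le|w^\top\psi_{k,j}|+(\Gamma-1)\max_{i<j}|w_i|.$$
Induction gives $\|w\|\le\Gamma^{p-1}\max_{j\le p}|w^\top\psi_{k,j}|$. With $c_0=(1+B)^{-p^2}$ we obtain
$$\max_{j\le p}|w^\top\psi_{k,j}|\ \ge\ \max_{j\le p}\frac{|w^\top\psi_{k,j}|}{|\psi_{k,j}|}\ \ge\ c_0\|w\|. \tag{10}$$

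The next lemma shows that $Z_k$ is often close to a single term of its series (9). It replaces the extreme value analysis of [8].

**Lemma 6.** Fix $j\ge1$, $\omega>0$ and $v\in(0,1]$. Let $S\subset I$ be deterministic with $\#S\ge vn$. Let $g:(0,\infty)^2\to[0,1]$ be Borel, put $\pi=\mathbb Eg(\varepsilon_0,\varepsilon_1)$, and set
$$T=\sum_{k\in S}g(\varepsilon_{k-j},\varepsilon_k)\,1\{|Z_k-\varepsilon_{k-j}\psi_{k,j}|\le\omega\}.$$
Then $\mathbb P(T\le cn\pi)\le Ce^{-cn\pi}$, where $c,C$ depend only on $j,\omega,v,K,\rho,F$.

*Proof.* We first control the remote past. Put
$$q=\rho^\delta,\qquad m_\delta=\mathbb E\varepsilon^\delta,\qquad R=\frac{8m_\delta}{v(1-q)},\qquad \Xi_k=\sum_{i\ge1}q^{i-1}\varepsilon_{k-i}^\delta .$$
Since $\Xi_{k+1}=q\Xi_k+\varepsilon_k^\delta$,
$$\frac{\mathbb E[\Xi_{k+1}+R\mid\mathcal F_{k-1}]}{\Xi_k+R}=1+\frac{m_\delta-(1-q)\Xi_k}{\Xi_k+R}\le\exp\Big(\frac{m_\delta}R-\frac{1-q}2\,1\{\Xi_k>R\}\Big).$$
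Let $M$ count the indices with $\Xi_k>R$ in a given interval of $n$ integers. Iterating the last inequality and using $\mathbb E\Xi_k\le R$ gives
$$\mathbb E\exp\big((1-q)M/2-nm_\delta/R\big)\le2.$$
Therefore
$$\mathbb P(M>vn/2)\le2e^{-(1-q)vn/8}. \tag{11}$$

Choose $l\ge j$ with $K\rho^lR^{1/\delta}\le\omega/2$, and put $y_0=\omega(1-\rho)/(2K)$. Define
$$\chi_k=1\{\Xi_{k-l}\le R\},\qquad Y_k=g(\varepsilon_{k-j},\varepsilon_k)\prod_{1\le i\le l,\ i\ne j}1\{\varepsilon_{k-i}\le y_0\}.$$
If $\chi_kY_k>0$, then (9) and $\delta\le1$ give
$$|Z_k-\varepsilon_{k-j}\psi_{k,j}|\le\frac{Ky_0}{1-\rho}+K\rho^l\,\Xi_{k-l}^{1/\delta}\le\omega.$$
So $T\ge\sum_{k\in S}\chi_kY_k$.

The variable $\chi_k$ is $\mathcal F_{k-l-1}$-measurable. The variable $Y_k$ is $\mathcal F_k$-measurable, is independent of $\mathcal F_{k-l-1}$, and has mean $\pi'=F(y_0)^{l-1}\pi$. Since $e^{-y}\le1-y/2$ on $[0,1]$, each residue class $S'$ of $S$ modulo $l+1$ satisfies
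$$\mathbb E\exp\sum_{k\in S'}\chi_k(\pi'/2-Y_k)\le1.$$

Apply (11) to the interval $I-l$. Outside the event in (11), some class has $\sum_{S'}\chi_k\ge n':=vn/(2l+2)$. If also $T\le n'\pi'/4$, the exponent for that class is at least $n'\pi'/4$. Hence
$$\mathbb P(T\le n'\pi'/4)\le(l+1)e^{-n'\pi'/4}+2e^{-(1-q)vn/8}.$$
Since $\pi\le1$, the lemma follows. ∎

## 4. Proof of Theorem 1

Write $b=b(W)$ and $c_1=c_0/(16Kd_1)$. Choose $j_0\ge p$, and then $\omega\in(0,1)$, such that
$$\frac{K^2\rho^{j_0}}{1-\rho}\le\frac{c_1}2,\qquad(6K^2j_0+p+1)\,\omega\le\frac{c_1}2. \tag{12}$$
Put $C_1=4K^2j_0$ and $\lambda_0=C_1+1$. We may assume that $n$ exceeds any fixed constant, since otherwise the claim is trivial for large $C$.

**The good event.** The vectors $\psi_{k,j}$ are deterministic and bounded by $K$. By pigeonhole, each $\omega$-block $J$ has a deterministic set $S_J\subset\{k\in I:k/N\in J\}$ of at least $cn$ indices on which each of $\psi_{k,1},\dots,\psi_{k,j_0}$ varies by at most $\omega/2$ in $|\cdot|$. Fix $k_J\in S_J$.

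For each $J$ and $j\le j_0$, apply Lemma 6 to $S_J$ with accuracy $\xi_0\omega/2$ and $g(\xi,y)=1\{\xi\ge\xi_0,\ y\le u\xi\}$. By (6), $\pi\ge G(u)/2$. So, with probability at least $1-Ce^{-cnG(u)}$, for every $J$ and $j\le j_0$ there is $k\in S_J$ with
$$|Z_k/\varepsilon_{k-j}-\psi_{k_J,j}|\le\omega,\qquad\varepsilon_k\le u\,\varepsilon_{k-j}. \tag{13}$$
The rest of the proof is deterministic on this event.

**Consequences of feasibility.** Let $(Q,s)$ be feasible, and put $\Delta=Q-Q^*$ and $D=\|\Delta\|_W$. The constraints give
$$\Delta(k/N)^\top Z_k\le\varepsilon_k+(s+b)|Z_k|.$$
Fix $J$, and set $w=\Delta(k_J/N)$ and $a_j=w^\top\psi_{k_J,j}$. Take $k$ as in (13) and divide by $\varepsilon_{k-j}$. Using $|Z_k|/\varepsilon_{k-j}\le2K$ and (7), we get
$$a_j\le U:=u+2K(s+b)+3K\omega D\qquad(j\le j_0).$$
Since $U\ge0$, this implies $a_j\le2U-|a_j|$. The second identity in (9), together with (S) and (10), now yields
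$$\mathbf 1^\top w\le2Kj_0U-\frac{c_0}K\|w\|+\frac{K^2\rho^{j_0}}{1-\rho}D.$$
By (7), replacing $w$ on both sides by $\Delta(y)$, for $y\in J$, costs at most $(p+1)\omega D$. By (12), for all $y\in W$,
$$\mathbf 1^\top\Delta(y)\le C_1(u+s+b)-\frac{c_0}K\|\Delta(y)\|+c_1D.$$
Averaging and using (8) gives
$$\frac1n\sum_{k\in I}\mathbf 1^\top\Delta(k/N)\le C_1(u+s+b)-c_1D. \tag{14}$$

**Optimality.** The pair $(Q^*,b)$ is feasible. If the objective at $(Q,s)$ is at least its value at $(Q^*,b)$, then the left side of (14) is at least $\lambda(s-b)$. For $\lambda\ge\lambda_0$ it follows that
$$c_1D+s\le C_1u+(C_1+\lambda)b.$$
The set of such feasible pairs is therefore nonempty and compact, so a solution exists. Every solution obeys this bound, and $\|Q-\theta\|_W\le D+b$. ∎

## 5. The adaptive estimator and proof of Theorem 2

A wrong coefficient shifts the $k$th residual by an amount linear in $Z_k$. Residuals at times when $Z_k$ is very small are barely affected, so they serve as a reference sample for the unknown noise. We compare the other residuals with this sample.

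The idea of accepting a fit whose residuals look like noise is used in [4]. Our selection step combines intersection of confidence sets [7] with Lepski's method [10].

### Construction

Put $\eta=1/100$ and $\zeta=c_0/8$, so that $\Lambda=1+1/\zeta$. Let $\mathcal V$ be a finite $\zeta$-net of $\{z:|z|=1\}$ for the norm $|\cdot|$. Define
$$\mathcal D=\{1,\tfrac12,\tfrac14,\dots\}\cap[N^{-d-2},1],\qquad \phi(y,z)=\frac z{y+z}\quad(y\ge0,\ z>0).$$
For $y\ge\min\mathcal D$, let $[y]$ be the largest element of $\mathcal D$ not exceeding $y$.

A *probe* on $W$ is a set $S\subset I$ together with numbers $z_k\in\mathcal D$ for $k\in S$. There are two types.

- **Type (i).** For $r,z\in\mathcal D$, take $S=\{k\in I:|Z_k|\le r\}$ and $z_k=z$.
- **Type (ii).** For a $\zeta$-block $J$, a point $v\in\mathcal V$, and $r,s'\in\mathcal D$ with $rs'\in\mathcal D$, take $z_k=[s'|Z_k|]$ on
$$S(J,v,r)=\Big\{k\in I:\ k/N\in J,\ |Z_k|\ge r,\ \Big|\frac{Z_k}{|Z_k|}-v\Big|\le2\zeta\Big\}.$$

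There are at most $C(\log N)^2$ probes on $W$.

A vector $\tilde\varepsilon\in[0,\infty)^I$ is *accepted* if there is one function $m:\mathcal D\to\mathbb R$ such that every probe satisfies
$$\Big|\sum_{k\in S}\big(\phi(\tilde\varepsilon_k,z_k)-m(z_k)\big)\Big|\le\eta\sum_{k\in S}\phi(\tilde\varepsilon_k,z_k)^2+\frac t\eta. \tag{15}$$

For $s\in\mathcal D$, a polynomial $Q\in\mathcal P$ is *$s$-plausible on $W$* if $\|Q\|_W\le B+1$ and some accepted vector satisfies
$$|\tilde\varepsilon_k-X_k+Q(k/N)^\top Z_k|\le s|Z_k|\qquad(k\in I).$$
Let $\mathcal C(h,s)$ be the set of values $Q(x)$ of the polynomials that are $s$-plausible on $W_h$.

The estimator is defined in two steps. All bandwidths in them range over $\mathcal D\cap[1/N,1]$.

1. For each $s\in\mathcal D$, take the largest $h$ for which $\bigcap_{h'\le h}\mathcal C(h',s)$ is nonempty, and let $T_s$ be a point of this intersection. If there is no such $h$, put $T_s=0$.
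2. Let $\hat s$ be the smallest $s\in\mathcal D$ such that $\|T_s-T_{s'}\|\le2\Lambda s'$ for all $s'\in\mathcal D$ with $s'\ge s$. Put $\hat\theta_t(x)=T_{\hat s}$.

All these sets are semialgebraic, jointly with the data. A semialgebraic family of nonempty sets has a semialgebraic selection [13, Ch. 6], so the $T_s$ can be chosen measurably.

### The true innovations are accepted

Put $\mu(z)=\mathbb E\phi(\varepsilon,z)$ and $\nu(z)=\mathbb E\phi(\varepsilon,z)^2$.

**Lemma 7.** For a given probe, let $a_k=\phi(\varepsilon_k,z_k)$ and $V=\sum_S\nu(z_k)$. With probability at least $1-4e^{-t}$,
$$\Big|\sum_S(a_k-\mu(z_k))\Big|\le\eta\sum_Sa_k^2+\frac t\eta,\qquad \frac V2-t\le\sum_Sa_k^2\le2V+t. \tag{16}$$

*Proof.* Membership of $k$ in $S$ and the value $z_k$ are $\mathcal F_{k-1}$-measurable. For $a\in[0,1]$,
$$e^{\pm\eta a-\eta^2a^2}\le1\pm\eta a,\qquad e^{a^2}\le1+2a^2,\qquad e^{-a^2}\le1-a^2/2.$$
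By successive conditioning, the exponential of each of the four sums
$$\sum_S\big(\pm\eta(a_k-\mu(z_k))-\eta^2a_k^2\big),\qquad\sum_S\big(a_k^2-2\nu(z_k)\big),\qquad\sum_S\big(\nu(z_k)/2-a_k^2\big)$$
has expectation at most 1. Each sum therefore exceeds $t$ with probability at most $e^{-t}$. ∎

If (16) holds for all probes on $W$, then $(\varepsilon_k)_{k\in I}$ is accepted, with $m=\mu$.

### Plausible polynomials are accurate

**Proposition 8.** Let $u\in[N^{-d-1},1]$ and $nH(u)\ge C_*t/4$, where $C_*$ is a sufficiently large constant. Outside an event of probability at most $Ce^{-t}$, the following implication holds. If (16) holds for all probes on $W$, and $s\in\mathcal D$ satisfies $s\ge\max(u,b(W))$, then every $s$-plausible $Q$ satisfies $\|Q-\theta\|_W\le\Lambda s$.

*Proof.* Fix powers of two $r_1\le\min(1,\xi_0/2)$ and $r_0\le\eta\zeta r_1/2$. Since $N\ge n\ge C_*/4$, we may assume that $n$ is large and that $N\ge1/r_0$. Then $r_0,r_1\in\mathcal D$, and $r_1s'\in\mathcal D$ for every $s'\in\mathcal D$ with $s'\ge u$.

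**Step 1: the design event.** By pigeonhole, each $\zeta$-block $J$ has deterministic points $v_{J,1},\dots,v_{J,p}\in\mathcal V$ and a deterministic set $S_J\subset\{k\in I:k/N\in J\}$ of at least $cn$ indices such that
$$\Big|\frac{\psi_{k,j}}{|\psi_{k,j}|}-v_{J,j}\Big|\le\zeta\qquad(k\in S_J,\ j\le p). \tag{17}$$
Let $S_0=\{k\in I:|Z_k|\le r_0\}$. We claim that, for some $c_2>0$, outside an event of probability at most $Ce^{-cnH(u)}\le Ce^{-t}$,
$$\#S_0\ge c_2n,\qquad\sum_{k\in S(J,v_{J,j},r_1)}\nu([s'|Z_k|])\ge c_2nH(u) \tag{18}$$
for all $J$, all $j\le p$ and all $s'\in\mathcal D$ with $s'\ge u$.

The first bound is Lemma 6 with $j=1$, $\omega=r_0/2$ and $g(\xi,y)=1\{\xi\le r_0/2\}$.

For the second, put $\nu_0(z)=\mathbb E\min(1,z/\varepsilon)^2$, so that $H(u)=\mathbb E\nu_0(u\varepsilon)$. Apply Lemma 6 to $S_J$ with $\omega=\xi_0\zeta/2$ and $g(\xi,y)=\nu_0(u\xi)1\{\xi\ge\xi_0\}$. By (6), $\pi\ge H(u)/2$.

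Suppose that $k$ contributes to the sum $T$ of that lemma, and write $\xi=\varepsilon_{k-j}\ge\xi_0$. Since $|\psi_{k,j}|\ge1$,
$$|Z_k|\ge\frac\xi2\ge r_1,\qquad\Big|\frac{Z_k}{|Z_k|}-\frac{\psi_{k,j}}{|\psi_{k,j}|}\Big|\le\frac{2\omega}{\xi}\le\zeta.$$
So $k\in S(J,v_{J,j},r_1)$ and $[s'|Z_k|]\ge\frac14\min(1,u\xi)$. We also have
$$\nu\ge\nu_0/4,\qquad\nu_0(z/4)\ge\nu_0(z)/16,\qquad\nu_0(\min(1,z))\ge\nu_0(1)\nu_0(z).$$
Together these give $\nu([s'|Z_k|])\ge\nu_0(1)\nu_0(u\xi)/64$, which proves (18).

From now on, assume (18), and (16) for all probes.

**Step 2: a wrong polynomial shifts the residuals of one probe.** Let $Q$ be $s$-plausible, with associated $\tilde\varepsilon$ and $m$. Put $\Delta=Q^*-Q$ and $D=\|\Delta\|_W\le2B+2$. It suffices to prove $D<s/\zeta$, so suppose that $s\le\zeta D$. Since $b(W)\le s$,
$$|\tilde\varepsilon_k-\varepsilon_k-\Delta(k/N)^\top Z_k|\le2s|Z_k|\le2\zeta D|Z_k|. \tag{19}$$
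Because $s\le\zeta D\le1/4$, there is $s'\in\mathcal D$ with $\zeta D<s'\le2\zeta D$. In particular $s'\ge u$.

Let $w$ be a value of $\Delta$ on $W$ with $\|w\|=D$, attained in the block $J$. By (10) and (17), there are $j\le p$ and $\sigma\in\{-1,1\}$ with $\sigma w^\top v_{J,j}\ge7\zeta D$.

Take the probe $S=S(J,v_{J,j},r_1)$ with $z_k=[s'|Z_k|]$. By (7) and the definition of $S$, we have $\sigma\Delta(k/N)^\top Z_k\ge4\zeta D|Z_k|$ on $S$. Hence (19) gives
$$\sigma(\tilde\varepsilon_k-\varepsilon_k)\ge2\zeta D|Z_k|\ge z_k\qquad(k\in S). \tag{20}$$
On $S_0$, in contrast, (19) gives
$$|\tilde\varepsilon_k-\varepsilon_k|\le2Dr_0\le\eta\,r_1s'. \tag{21}$$

**Step 3: the reference sample determines $m$.** Let $z\in\mathcal D$ with $z\ge r_1s'$. For $k\in S_0$, put $a_k=\phi(\varepsilon_k,z)$ and $\tilde a_k=\phi(\tilde\varepsilon_k,z)$. The identity
$$a_k-\tilde a_k=a_k\tilde a_k(\tilde\varepsilon_k-\varepsilon_k)/z$$
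and (21) give $\tilde a_k\le2a_k$ and $|a_k-\tilde a_k|\le2\eta a_k^2$. Apply (15) and (16) to the type (i) probe with parameters $r_0,z$:
$$\#S_0\,|m(z)-\mu(z)|\le7\eta\sum_{S_0}a_k^2+\frac{2t}\eta\le14\eta\,\#S_0\,\nu(z)+201t.$$
Every $z_k$ with $k\in S$ is at least $r_1s'$. With $V=\sum_S\nu(z_k)$, and using $\#S\le n\le\#S_0/c_2$, we obtain
$$\sum_S|m(z_k)-\mu(z_k)|\le0.14\,V+201t/c_2. \tag{22}$$

**Step 4: contradiction.** For $k\in S$, now put $a_k=\phi(\varepsilon_k,z_k)$ and $\tilde a_k=\phi(\tilde\varepsilon_k,z_k)$. If $y\ge0$ and $y'\ge y+z$, then
$$\phi(y,z)-\phi(y',z)\ge\frac{z^2}{(y+z)(y+2z)}\ge\tfrac12\phi(y,z)^2.$$
Both $\varepsilon_k$ and $\tilde\varepsilon_k$ are nonnegative. So, for either sign $\sigma$, (20) implies
$$\sigma(a_k-\tilde a_k)\ge\tfrac12\max(a_k,\tilde a_k)^2.$$
Let $\Sigma=\sum_S\max(a_k,\tilde a_k)^2$. By (15), (16) and (22),
$$\frac\Sigma2\le\Big|\sum_S(a_k-\tilde a_k)\Big|\le0.14\,V+\frac{201t}{c_2}+0.02\,\Sigma+200t.$$
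Also $\Sigma\ge V/2-t$ by (16). Therefore $V/10\le201(1+1/c_2)t$. But (18) gives $V\ge c_2C_*t/4$. This is a contradiction for large $C_*$. ∎

### Completion of the proof

If $2b(W_h)>1$, the error bound is trivial, because the error is at most $2B+1$. Otherwise, let $s^*$ be the smallest element of $\mathcal D$ that is at least $\max(2b(W_h),u)$. Then $s^*\le4(b(W_h)+u)$.

Let $h^*\in(h/2,h]$ be a power of two. We may take $C_*\ge4$, so that $Nh\ge4$. Then $h^*\ge1/N$, and $W_{h^*}$ contains at least $Nh^*-1\ge Nh/4$ design points.

With probability at least $1-C(\log N)^3e^{-t}$, (16) holds for every probe on every window in the construction, and the conclusion of Proposition 8 holds on $W_{h^*}$. Work on this event.

Let $s\ge s^*$, and let $Q^*$ be the best approximation on $W_h$. The polynomial $Q^*+\theta(x)-Q^*(x)$ is within $2b(W_h)\le s$ of $\theta$ on $W_h$. Taking $\tilde\varepsilon=\varepsilon$ shows that $\theta(x)\in\mathcal C(h',s)$ for all $h'\le h^*$.

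The first step of the construction therefore selects a bandwidth at least $h^*$, so $T_s\in\mathcal C(h^*,s)$. By Proposition 8,
$$\|T_s-\theta(x)\|\le\Lambda s\qquad\text{for all }s\ge s^*.$$
Hence $\hat s\le s^*$, and
$$\|T_{\hat s}-\theta(x)\|\le\|T_{\hat s}-T_{s^*}\|+\Lambda s^*\le3\Lambda s^*.$$
This proves (4).

Now suppose that $F,h,u$ are given and $b(W_h)\le u$. If $2u>1$, return 0. Otherwise let $s\le4u$ be the smallest element of $\mathcal D$ that is at least $2u$. Modify the construction as follows:

- use only the window $W_{h^*}$;
- require $m=\mu$;
- use only the type (ii) probes with $r=r_1$ and $s'=s$;
- return a point of $\mathcal C(h^*,s)$, or 0 if this set is empty.

The number of probes is now bounded, so (16) and (18) hold with probability at least $1-Ce^{-t}$. On this event the set contains $\theta(x)$, as before. Inequality (20) holds with $s'=s$, and (22) is trivial because $m=\mu$. Step 4 then bounds the error by $\Lambda s\le4\Lambda u$. ∎

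## 6. Proofs of the rate statements

Let $r=r_N(\beta,t)$ with $1\le t\le\sqrt N$. From (5) and $r^2H(1)\le H(r)\le1$, there is $\tau_1>0$ such that, for large $N$,
$$r^{1/\beta}\ge1/N,\qquad\max(r,r^{1/\beta})\le N^{-\tau_1}. \tag{23}$$
This holds uniformly for $\beta$ in a compact subset of $(0,\infty)$. Monotonicity of $H$ also gives $r_N(\beta,vt)\le v^\beta r_N(\beta,t)$ for $v\ge1$.

**Proof of Corollary 3.** Take $h=C_*r^{1/\beta}$ and $u=\max(1,LC_*^\beta)\,r$. By (23), these lie in the ranges allowed by Theorem 2. We have $NhH(u)\ge C_*t$, and Taylor's theorem gives $b(W_h)\le Lh^\beta\le u$. This proves (a) and (b).

For (c), take a union bound over the $N$ design points. The exceptional event has probability at most $C(\log N)^3N^{-d-2}\le Cr$, and on it the error is at most $2B+1$. ∎

**Proof of Proposition 5.** For $u\le1$,
$$G(u)=\mathbb EF(u\varepsilon)\asymp\mathbb E\min(1,u\varepsilon)^\alpha=\alpha u^\alpha\int_0^{1/u}y^{\alpha-1}(1-F(y))\,dy.$$
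This is of order $u^{\min(\alpha,\kappa)}$ if $\alpha\ne\kappa$, and of order $u^\alpha\log(e/u)$ if $\alpha=\kappa$. Since $G$ is the distribution function of $\varepsilon_1/\varepsilon_0$,
$$H(u)=2u^2\int_u^\infty G(y)y^{-3}\,dy.$$
Integration gives the stated order of $H$, and shows that $G\asymp H$ when $\gamma<2$. By (23), $\log(e/r)\asymp\log N$, so (5) gives the order of $r_N$.

The second part of (R) follows from the order of $H$, with $\tau=\gamma/2$. For Gamma laws, $F''/F'$ is $(\alpha-1)/y$ minus a constant, and the second moment is finite. For the other family, $F''/F'=(\alpha-1)/y-(\alpha+\kappa)/(1+y)$, so we may take $R_2=0$. ∎

## 7. Proof of Theorem 4

We use the standard reduction to testing [12]. The iterated logarithm comes from the number of possible scales, as in adaptive testing at a point [2]. The key estimate is that $H$ bounds the Kullback–Leibler divergence per observation.

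**Lemma 9.** Assume (R). If $f(0)=0$ and $0\le f\le u/2$ with $u\le1/2$, then
$$\mathrm{KL}(\mathbb P_f\,\|\,\mathbb P_0)\le C\,H(u)\,\#\{1\le k\le N:f(k/N)>0\}.$$

*Proof.* For $z>0$, let $\ell=\log\big(F'(\varepsilon+z)/F'(\varepsilon)\big)$. The divergence of $F(\cdot-z)$ from $F$ is $\mathrm{kl}(z)=-\mathbb E\ell$. We have $\mathbb Ee^\ell=1-F(z)$ and, by (R),
$$|\ell|\le R_1\log(1+z/\varepsilon)+R_2z.$$
Put $\Psi(z)=\mathbb E\log(1+z^2/\varepsilon^2)$. We claim that
$$\mathrm{kl}(z)\le C\big(\Psi(z)+R_2z^2\big). \tag{24}$$

For $z>1$, this follows from the bound on $|\ell|$, the inequality $\log(1+y)\le1+\log(1+y^2)$, and $\Psi(z)\ge\Psi(1)>0$.

For $z\le1$, write $\mathrm{kl}(z)=F(z)+\mathbb E(e^\ell-1-\ell)$, and note that $F(z)\le F(2z)\le\Psi(z)/\log(5/4)$. We split the expectation into two parts.

- On $\{\varepsilon>z\}$, $\ell$ is bounded. Hence $e^\ell-1-\ell\le C\ell^2\le C\big(\log(1+z^2/\varepsilon^2)+R_2z^2\big)$.
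- On $\{\varepsilon\le z\}$, we have $|\ell|\le C\log(1+z^2/\varepsilon^2)$. Moreover $\mathbb E[e^\ell;\varepsilon\le z]\le F(2z)$.

This proves (24).

The initial observations have the same law under $\mathbb P_f$ and $\mathbb P_0$, because $f(0)=0$. By the chain rule, the divergence equals $\sum_k\mathbb E_f\,\mathrm{kl}(z_k)$, where $z_k=f(k/N)X_{k-1}$ and $\mathrm{kl}(0)=0$. Now
$$0\le z_k\le\sum_{i\ge1}(u/2)^i\varepsilon_{k-i}\le\sup_{i\ge1}u^i\varepsilon_{k-i}.$$
We also have
$$\log(1+y^2)=\int_0^1\frac{2v^2y^2}{1+v^2y^2}\frac{dv}v\le2\int_0^1\min(1,vy)^2\frac{dv}v.$$
Using these two bounds and (R),
$$\mathbb E_f\Psi(z_k)\le\sum_{i\ge1}\mathbb E\Psi(u^i\varepsilon_0)\le2\sum_{i\ge1}\int_0^1H(vu^i)\frac{dv}v\le\frac{2R_1}{\tau}H(u)\sum_{i\ge0}2^{-i\tau}.$$
If $R_2>0$, then $\mathbb E\varepsilon^2<\infty$, and $\mathbb E_fz_k^2\le Cu^2\le CH(u)$ by (2). Summing (24) over $k$ proves the lemma. ∎

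**The alternatives.** Let $\Phi$ be smooth and supported in $[-1,1]$, with $0\le\Phi\le\Phi(0)=1$. Fix $\epsilon\in(0,1]$. For $\beta\in[\beta_0,\beta_1]$, $r=r_N(\beta,t)$ and a centre $x'\in[\min(x,1/2),1]$, put
$$f(y)=c_3\,r\,\Phi\Big(\frac{y-x'}{c_4r^{1/\beta}}\Big),\qquad c_3\le\tfrac12,\quad c_4\le1.$$
For large $N$, (23) gives $f(0)=0$ and $f\le\rho_0$. By Lemma 9 and (5),
$$\mathrm{KL}(\mathbb P_f\|\mathbb P_0)\le C(2c_4t+H(r)).$$
Choose $c_4$ so that this is at most $\epsilon t/2$ for large $N$. Then choose $c_3$ so that $f\in\Theta_\beta$. This is possible uniformly in $\beta$, because the Hölder constant of $f$ is at most $Cc_3c_4^{-\beta_1}$.

For every event $E$, data processing gives
$$\mathrm{KL}(\mathbb P_f\|\mathbb P_0)\ge\mathbb P_f(E)\log\frac1{\mathbb P_0(E)}-\log2.$$
Consequently,
$$\mathbb P_0(E)\le e^{-\epsilon t}/4\quad\Longrightarrow\quad\mathbb P_f(E)\le1/2. \tag{25}$$

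**Separation of the rates.** Let $r_+=r_N(\beta_0,t)$ and $r_-=r_N(\beta_1,t)$, so that $r_-\le r_+$. By (2) and (5),
$$(r_-/r_+)^{2+1/\beta_1}\le r_+^{1/\beta_0-1/\beta_1}.$$
By (23), there is $\tau_2\in(0,\min(\tau_1,1)]$ such that
$$r_-/r_+\le N^{-\tau_2}. \tag{26}$$

**Part (a).** Take $\epsilon=1$, $x'=x$ and $E=\{\hat f(x)\ge c_3r/2\}$. Either $\mathbb P_0(E)>e^{-t}/4$, or $\mathbb P_f(E^c)\ge1/2$ by (25). In both cases the error is at least $c_3r/2$ on the event in question.

**Part (b).** Take $t=\log\log N$, $\epsilon=1/2$ and $x'=x$. By (26), at least $c\log N$ of the numbers $r^{(i)}=4^{-i}r_+$ lie in $[r_-,r_+]$. By the intermediate value theorem, each of them equals $r_N(\beta,t)$ for some $\beta\in[\beta_0,\beta_1]$.

The events $\{|\hat f(x)-c_3r^{(i)}|<c_3r^{(i)}/2\}$ are disjoint. One of them therefore has $\mathbb P_0$-probability at most $1/(c\log N)$, which is at most $e^{-t/2}/4$ for large $N$. Apply (25) to the corresponding alternative.

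**Part (c).** Take $t=\log N$ and $\epsilon=\tau_2/2$. By (23), there are at least $cN^{\tau_2}$ design points in $[1/2,1]$ at mutual distance at least $r^{1/\beta}$. Let $f_i$ be the alternatives centred at these points.

The events $\{\max_k|\hat f(k/N)-f_i(k/N)|<c_3r/2\}$ are disjoint. One of them has $\mathbb P_0$-probability at most $CN^{-\tau_2}\le e^{-\epsilon t}/4$. Apply (25).

**Part (d).** Take $t=\log N$ and $\epsilon=\tau_2/2$. If $\mathbb E_0|\hat f(x)|>r_-$, we are done, because $0\in\Theta_{\beta_1}$. Otherwise, Markov's inequality and (26) give
$$\mathbb P_0\big(\hat f(x)\ge c_3r_+/2\big)\le\frac{2}{c_3}N^{-\tau_2}\le e^{-\epsilon t}/4.$$
Let $f\in\Theta_{\beta_0}$ be the alternative centred at $x$. Then (25) yields $\mathbb E_f|\hat f(x)-f(x)|\ge c_3r_+/4$. ∎

## References

1. F. Akashi, K. Fokianos, J. Hirukawa. Inference for non-stationary heavy tailed time series. arXiv:2212.11253.
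2. T. Armstrong. Adaptive testing on a regression function at a point. *Ann. Statist.* 43 (2015).
3. S. Compton, T. Schramm. Algorithms for adaptive and heteroskedastic linear regression at the computational threshold. arXiv:2608.18402.
4. P. L. Davies, A. Kovac. Local extremes, runs, strings and multiresolution. *Ann. Statist.* 29 (2001).
5. R. A. Davis, W. P. McCormick. Estimation for first-order autoregressive processes with positive or bounded innovations. *Stochastic Process. Appl.* 31 (1989).
6. P. D. Feigin, S. I. Resnick. Limit distributions for linear programming time series estimators. *Stochastic Process. Appl.* 51 (1994).
7. A. Goldenshluger, A. Nemirovski. On spatially adaptive estimation of nonparametric regression. *Math. Methods Statist.* 6 (1997).
8. H. Gruber, M. Jirak. Time-varying first-order autoregressive processes with irregular innovations. arXiv:2201.09346.
9. M. Jirak, A. Meister, M. Reiß. Adaptive function estimation in nonparametric regression with one-sided errors. *Ann. Statist.* 42 (2014).
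10. O. V. Lepski. On a problem of adaptive estimation in Gaussian white noise. *Theory Probab. Appl.* 35 (1990).
11. E. Moulines, P. Priouret, F. Roueff. On recursive estimation for time varying autoregressive processes. *Ann. Statist.* 33 (2005).
12. A. B. Tsybakov. *Introduction to Nonparametric Estimation.* Springer, 2009.
13. L. van den Dries. *Tame Topology and O-minimal Structures.* Cambridge University Press, 1998.
14. Q. Wang, C. Gao. Instance-optimal adaptive location estimation via multiscale mid-summaries. arXiv:2609.20749.
15. M. Woodroofe. Maximum likelihood estimation of a translation parameter of a truncated distribution. *Ann. Math. Statist.* 43 (1972).
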